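\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\Qb{\overline{\mathbb Q}}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\p{\mathfrak p}
\def\bk{{\bf k}}
\def\bl{{\bf l}}
\def\bx{{\bf x}}
\def\Nm{\mathrm N}
\def\pmod#1{\ ({\mathrm{mod}}\ #1)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A one-point local-global theorem for $p$-adic supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many supercongruences contain a free parameter in $\Z_p$ and are deduced from classical hypergeometric identities. We prove a converse. If a polynomial congruence between coefficients of $G$-functions holds for almost all primes at a single irrational algebraic value of the index, then it comes from an identity in characteristic zero. This is true modulo $p$ for every such value, and modulo any power of $p$ for quadratic and cubic values. It is an analogue for congruences of the Siegel--Shidlovskii--Beukers theorem. As applications, we prove the algebraic independence modulo primes of truncated ${}_2F_1$ series and of values of Bernoulli polynomials, and we determine all relations between multiple harmonic sums, at every irrational algebraic parameter.
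\end{abstract}
\maketitle

\section{Introduction}

Write $(x)_k=x(x+1)\cdots(x+k-1)$, and let
$$
{}_{s+1}F_s\bigg[\begin{matrix}x_0&x_1&\cdots&x_s\\ &y_1&\cdots&y_s\end{matrix}\bigg|\,z\bigg]_{n}:=\sum_{k=0}^{n}\frac{(x_0)_k\cdots(x_s)_k}{(y_1)_k\cdots(y_s)_k}\cdot\frac{z^k}{k!}
$$
be the truncated hypergeometric series. Since the conjectures of van Hamme \cite{vH} and Rodriguez-Villegas \cite{RV}, many congruences modulo high powers of a prime have been found for these sums; see for example \cite{LTYZ,Zu}.

A large part of them have a free parameter. For $x\in\Z_p$, let $\langle x\rangle_p$ be the residue of $x$ in $\{0,\ldots,p-1\}$, and let $\Gamma_p$ be Morita's Gamma function. For odd $p$ and $x\in\Z_p^\times$, Z.-H. Sun \cite{Sun} proved that
\begin{equation}\label{sun}
{}_2F_1\bigg[\begin{matrix}x&1-x\\ &1\end{matrix}\bigg|\,1\bigg]_{p-1}\equiv(-1)^{\langle-x\rangle_p}\pmod{p^2}.
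\end{equation}
Pan, Tauraso and Wang \cite{PTW} proved that, if moreover $\langle-x\rangle_p$ is even and less than $2p/3$,
\begin{equation}\label{dixon}
{}_3F_2\bigg[\begin{matrix}x&x&x\\ &1&1\end{matrix}\bigg|\,1\bigg]_{p-1}\equiv\frac{2\Gamma_p(1+\frac12x)\Gamma_p(1-\frac32x)}{\Gamma_p(1+x)\Gamma_p(1-x)\Gamma_p(1-\frac12x)^2}\pmod{p^3}.
\end{equation}
Their tool is a local-global theorem, which spreads a congruence modulo $p^r$ from $r$ hyperplanes to the whole parameter space. It turns classical identities, here Dixon's, into supercongruences.

This paper goes in the opposite direction. Suppose that a congruence holds for almost all $p$ at one value of $x$. Must it come from an identity? At rational values the answer is no. For example, $\sum_{k=1}^{\langle-x\rangle_p}k^{-2}\equiv0\pmod p$ at $x=1/2$ for all $p\geq5$. The conjectures of Kaneko and Zagier \cite{KZ} and of Rosen \cite{Ro} predict which congruences hold between harmonic sums, but it is very hard to rule any out. Only recently did Bachmann \cite{Ba}, using a method of Matsusaka \cite{Ma}, show that $B_{p-3}\not\equiv0\pmod p$ for infinitely many $p$. Transcendence modulo primes has been proved for some individual sequences \cite{LZ1,LZ2,MS}. We shall see that at irrational algebraic values there is a general theorem, and the answer is yes.

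We need three definitions. Let $\alpha$ be an irrational algebraic number. We consider all primes $p$ together with all embeddings $\Qb\to\Qb_p$ that send $\alpha$ into $\Z_p$. We omit the embedding from the notation, normalize the valuation by $\nu_p(p)=1$, and always write
$$
a:=\langle-\alpha\rangle_p.
$$
Note that $a\to\infty$ as $p\to\infty$. A congruence {\it holds at $\alpha$} if there is a constant $c$ such that it is true whenever $p>c(a+1)$. In particular, a congruence that is true for all but finitely many $p$ holds at $\alpha$.

A {\it $G$-sequence} is the sequence of Taylor coefficients of a $G$-function. Thus it is a sequence $f(n)$, $n\in\N=\{0,1,\ldots\}$, in a number field, which satisfies a linear recurrence with polynomial coefficients, and such that the conjugates of $f(0),\ldots,f(N)$ and their common denominator are $e^{O(N)}$. Harmonic numbers, Legendre polynomials at an algebraic point and Ap\'ery numbers are examples. The $G$-sequences form a ring under termwise operations.

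Our main result is the following.

\begin{theorem}\label{main}
Let $F=(f_1,\ldots,f_m)^T$ be a vector of $G$-sequences such that
\begin{equation}\label{system}
F(n+1)=A(n)F(n)
\end{equation}
for all large $n$, where $A\in GL_m(\Qb(x))$. Let $\alpha$ be an irrational algebraic number such that $A$ and $A^{-1}$ have no pole in $-\alpha+\N$. Let $r\geq1$, and if $r\geq2$ assume that $\alpha$ has degree $2$ or $3$. Then, for $P\in\Qb[x,X_1,\ldots,X_m]$, the congruence
\begin{equation}\label{cong}
P\big(a,F(a)\big)\equiv0\pmod{p^r}
\end{equation}
holds at $\alpha$ if and only if there is $R\in\Qb[x,X_1,\ldots,X_m]$ such that
\begin{equation}\label{ident}
P\big(n,F(n)\big)=(n+\alpha)^r\,R\big(n,F(n)\big)\qquad\text{for all large }n.
\end{equation}
\end{theorem}

In particular, if $f_1,\ldots,f_m$ are algebraically independent over $\Qb(n)$, then $f_1(a),\ldots,f_m(a)$ satisfy no nonzero polynomial congruence over $\Qb$ for almost all $p$. Any finite set of $G$-sequences can be placed in a system \eqref{system} whose singularities are rational (Lemma \ref{ack}), and then every irrational $\alpha$ is allowed.

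Finally, consider a family $\Psi=(\Psi_p)$ of functions of $x\in\Z_p$. We say that $\Psi$ has a {\it $G$-expansion of order $r$} if there are $G$-sequences $f_0,\ldots,f_{r-1}$ and a constant $c$, all independent of $p$, such that
\begin{equation}\label{Gexp}
\Psi_p(-n+t)\equiv\sum_{j=0}^{r-1}f_j(n)\,t^j\pmod{p^r}
\end{equation}
for $c\leq n\leq p/c$ and $t\in p\Z_p$. This is a version, uniform in $p$, of the strong Taylor expansions of \cite{PTW}.

\begin{theorem}\label{onepoint}
Suppose that $\Psi$ has a $G$-expansion of order $r$. There is a finite set $\mathcal E\subset\Qb$ with the following property. Let $\alpha\notin\mathcal E$ be an irrational algebraic number, of degree $2$ or $3$ if $r\geq2$. If
$$
\Psi_p(\alpha)\equiv0\pmod{p^r}
$$
holds at $\alpha$, then there is $n_0\geq c$ such that $f_0(n)=\cdots=f_{r-1}(n)=0$ for $n\geq n_0$. Consequently
$$
\Psi_p(x)\equiv0\pmod{p^r}
$$
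for every prime $p$ and every $x\in\Z_p$ with $n_0\leq\langle-x\rangle_p\leq p/c$.
\end{theorem}

So one irrational point is enough to force the whole family of supercongruences, together with the identities behind it. The set $\mathcal E$ accounts for trivial factors such as $x^2-2$.

Here is a sample application. Take $\alpha(1-\alpha)=1$ in Theorem \ref{legendre} below. Then the rational numbers
$$
\sum_{k=0}^{p-1}\frac{1\cdot3\cdot7\cdots(k^2-k+1)}{k!^2}\,z^k,\qquad z=2,3,4,\ldots,
$$
satisfy no nonzero polynomial congruence modulo almost all primes. By Corollary \ref{bernoulli}, neither do the values $B_{p-2}(\sqrt2),B_{p-4}(\sqrt2),\ldots$ of the Bernoulli polynomials.

The theorems have definite limits. They say nothing about rational $\alpha$. They do not cover expansions involving constants that depend on $p$, such as $B_{p-3}$, nor unbalanced products of $\Gamma_p$. For $r\geq2$ the restriction on the degree is needed only because we cannot find enough large simple prime factors of the values of a polynomial of degree at least $4$.

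The proof follows the method of Siegel and Shidlovskii for $E$-functions \cite{Sh}, and the form of Theorem \ref{main} follows Beukers's refinement \cite{Be}. We construct a linear form that vanishes at the integers up to $N$, and evaluate its coefficients at $-\alpha$. The role of $N!$ in the theory of $E$-functions is played by the large prime factors of $(1+\alpha)\cdots(N+\alpha)$. Their abundance goes back to Chebyshev and Nagell \cite{Na}. The same primes underlie Galochkin's work on hypergeometric series with irrational parameters \cite{Ga}. Auxiliary sequences were combined with congruences, for a different purpose, by Perelli and Zannier \cite{PZ}.

Section 2 treats linear relations, and Section 3 proves the two theorems. Section 4 provides $G$-expansions of truncated hypergeometric series and of Gamma quotients. Sections 5 and 6 contain the applications. A lemma on prime factors is proved in the appendix.

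\section{The linear case}

In this section $K$ is a number field with ring of integers $\cO$, and $\xi\in K\setminus\Z$. Let $G=(g_1,\ldots,g_m)^T$ be a vector of $K$-valued $G$-sequences. We assume that no nonzero row vector $U\in K[x]^m$ satisfies $U(n)G(n)=0$ for all large $n$. We also assume that
\begin{equation}\label{qB}
q(n)G(n+1)=B(n)G(n),\quad q(n)\neq0\qquad(n\geq n_0\geq1),
\end{equation}
where $q\in\cO[x]$, the matrix $B$ has entries in $\cO[x]$ of degree at most $\beta$, and $\det B$ has no zero in $\xi+\N$.

For $U\in K[x]^m$ put
$$
U_j(x):=U(x+j)B(x+j-1)\cdots B(x).
$$
Then $U_{j+1}(x)=U_j(x+1)B(x)$, and for $n\geq n_0$,
\begin{equation}\label{shift}
U_j(n)G(n)=q(n)\cdots q(n+j-1)\,U(n+j)G(n+j).
\end{equation}
We begin with a discrete form of Shidlovskii's lemma. Let $c_1=m^2\beta+2m+n_0$.

\begin{lemma}\label{zero}
Let $U\neq0$ have degree at most $D$, and suppose that $U(n)G(n)=0$ for $n_0\leq n\leq M$, where $M>(m-1)D+c_1$. Then the vectors $U_j(\xi)$ with $0\leq j\leq mD-M+c_1$ span $K^m$.
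\end{lemma}

\begin{proof}
Let $\rho\geq1$ be maximal such that $U_0,\ldots,U_{\rho-1}$ are linearly independent over $K(x)$. Their span $\mathcal N$ is stable under $Y(x)\mapsto Y(x+1)B(x)$. Let $E$ be a $\rho\times m$ matrix whose rows form a basis of the $K[x]$-module $\mathcal N\cap K[x]^m$. Then $E(x+1)B(x)=C(x)E(x)$ for a polynomial matrix $C$. So $H(n)=E(n)G(n)$ satisfies
$$
q(n)H(n+1)=C(n)H(n)\qquad(n\geq n_0).
$$
If $H(n)=0$ for one $n\geq n_0$, then $H$ vanishes from there on, against our assumption on $G$. Hence $H(n)\neq0$ for all $n\geq n_0$.

Let $\Pi$ be the matrix with rows $U_0,\ldots,U_{\rho-1}$. We have $\Pi=TE$ with $T$ a square polynomial matrix. The polynomial $\det T$ is nonzero and divides every maximal minor of $\Pi$, so its degree is at most $\rho D+m^2\beta$. By \eqref{shift}, $T(n)H(n)=0$ for $n_0\leq n\leq M-m$. Thus $\det T$ has more than $M-m-n_0$ integer roots. The assumption on $M$ now forces $\rho=m$.

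We may then take $T=\Pi$. It follows that $\det\Pi$ has fewer than $mD-M+c_1-m$ roots outside $\Z$. Since $\xi\notin\Z$, there is $j\in\N$ with $j<mD-M+c_1-m$ and $\det\Pi(\xi+j)\neq0$. The vectors $U_j(\xi),\ldots,U_{j+m-1}(\xi)$ are the rows of the invertible matrix $\Pi(\xi+j)B(\xi+j-1)\cdots B(\xi)$.
\end{proof}

\begin{theorem}\label{linear}
Let $\lambda_1,\ldots,\lambda_{m-\delta}\in\cO^m$ be linearly independent row vectors. Let $S(N)$ be the set of prime ideals $\p$ for which there is an integer $n\in[n_0,N]$ such that $\xi$ and $G(n)$ are $\p$-integral and
$$
n\equiv\xi,\qquad G(n)\not\equiv0,\qquad\lambda_iG(n)\equiv0\quad(1\leq i\leq m-\delta)
$$
modulo $\p$. Then
$$
\limsup_{N\to\infty}\frac1{N\log N}\sum_{\p\in S(N)}\log\Nm\p\leq[K:\Q]\cdot\frac\delta m.
$$
\end{theorem}

\begin{proof}
Fix $0<\varepsilon<1/(3m)$. Implied constants may depend on $\varepsilon$ but not on $N$. For large $N$ put
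$$
L=\lceil3\varepsilon N\rceil,\qquad M=N+L,\qquad D=\lceil(1+\varepsilon)M/m\rceil.
$$
We look for
$$
U(x)=\sum_{k=0}^{D}u_k\binom xk,\qquad u_k\in\cO^m,
$$
with $U(n)G(n)=0$ for $n_0\leq n\leq M$. These are at most $M$ linear equations in more than $(1+\varepsilon)M$ unknowns. After denominators are cleared, all conjugates of their coefficients are $e^{O(N)}$. By Siegel's lemma there is a nonzero solution in which all conjugates of the entries of the $u_k$ are $e^{O(N)}$.

For large $N$ we have $M>(m-1)D+c_1$ and $mD-M+c_1\leq L$. By Lemma \ref{zero}, the vectors $U_j(\xi)$ with $j\leq L$ span $K^m$. Choose a positive integer $b$ with $b\xi\in\cO$. Since $D!\,U_j\in\cO[x]^m$, the vectors
$$
v_j:=b^{D+\beta L}D!\,U_j(\xi)\qquad(0\leq j\leq L)
$$
lie in $\cO^m$. The conjugates of $\binom{\xi+j}k$ are $O(2^{j+k})$. Hence the conjugates of the entries of $v_j$ have absolute value at most
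$$
\exp\big((D+\beta L)\log N+O(N)\big).
$$
Complete $\lambda_1,\ldots,\lambda_{m-\delta}$ to a basis of $K^m$ by $\delta$ of the vectors $v_j$, and let $\Theta\in\cO\setminus\{0\}$ be the determinant of this basis.

Let $\p\in S(N)$, with corresponding integer $n$. For $j\leq L$ we have $n+j\leq M$, so \eqref{shift} gives
$$
v_jG(n)\equiv b^{D+\beta L}D!\,U_j(n)G(n)=0\pmod\p.
$$
Thus every row of our basis annihilates the nonzero vector $G(n)$ modulo $\p$, and $\p\mid\Theta$. Therefore
$$
\sum_{\p\in S(N)}\log\Nm\p\leq\log|\Nm_{K/\Q}\Theta|\leq[K:\Q]\,\delta\,(D+\beta L)\log N+O(N).
$$
Let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{The general case and the proofs of Theorems \ref{main} and \ref{onepoint}}

Irrationality enters through the following lemma, which is proved in the appendix.

\begin{lemma}\label{primes}
Let $\xi$ be algebraic of degree $d\geq2$, and let $c\geq1$. Let $T(N)$ be the set of primes $p>cN$ for which there are an embedding with $\xi\in\Z_p$ and an integer $1\leq n\leq N$ with $\nu_p(n-\xi)\geq1$. Define $T_1(N)$ in the same way with $\nu_p(n-\xi)=1$. Then for large $N$,
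$$
\sum_{p\in T(N)}\log p\gg N\log N.
$$
If $d\leq3$, the same holds for $T_1(N)$.
\end{lemma}

\begin{lemma}\label{ack}
Every $G$-sequence $f$ is a component of a vector of $G$-sequences satisfying a system \eqref{system} in which all finite poles of $A$ and $A^{-1}$ are rational. Moreover, there is $c$ such that $f(n)$ is $p$-integral for $p>c(n+1)$.
\end{lemma}

\begin{proof}
We may assume that $f$ is not eventually zero. By the theorem of Andr\'e, Chudnovsky and Katz, the minimal differential operator of a $G$-function is Fuchsian with rational exponents (see \cite[Part I, \S3]{An}). Write this operator for $\sum f(n)z^n$ as $\sum_{i=0}^sz^iq_i(z\frac d{dz})$ with $q_0q_s\neq0$. Then
$$
\sum_{i=0}^sq_i(n-i)f(n-i)=0\qquad(n\geq s).
$$
Up to sign, the roots of $q_0$ and $q_s$ are the exponents at $0$ and $\infty$, so they are rational. The companion matrix of this recurrence gives the first assertion. The second follows because $q_0(n)$ is a constant times a product of integers of size $O(n)$.
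\end{proof}

Now let $F,A,\alpha$ be as in Theorem \ref{main}. Put $\xi=-\alpha$ and $\bx_n=(n,F(n))$. For an infinite set $S\subseteq\N$, the Zariski closure of $\{\bx_n:n\in S,\ n\geq n_1\}$ in $\Qb^{m+1}$ is the same for all large $n_1$. Call it $V(S)$. Each irreducible component of $V(S)$ contains infinitely many $\bx_n$, and so dominates the $x$-line. Let $V=V(\N)$. Its ideal $I\subset\Qb[x,X]$ consists of the polynomials that vanish at $\bx_n$ for all large $n$. Thus \eqref{ident} says that $P\in I+(x-\xi)^r$.

\begin{lemma}\label{geometry}
There is $e\geq1$ such that the varieties $V_b=V(b+e\N)$, $0\leq b<e$, are irreducible and have irreducible fibres over $x=\xi$. If $V$ is irreducible, we can take $e=1$. Moreover, the ideal $I+(x-\xi)$ is radical.
\end{lemma}

\begin{proof}
The birational map $\Phi(x,X)=(x+1,A(x)X)$ is an isomorphism away from finitely many values of $x$, and $\Phi(\bx_n)=\bx_{n+1}$ for large $n$. So it transforms $V(S)$ into $V(S+1)$, and it permutes the components of $V$. Let $e$ be the order of this permutation. If $n$ is large and $\bx_n$ lies on a component, then $\bx_{n+e}$ lies on the same component. Hence each $V_b$ is contained in a component of $V=\bigcup_bV_b$. It follows that some $V_b$ is a component. Applying $\Phi$, we see that all of them are.

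The map $\Phi^e$ induces an automorphism of the function field of $V_b$ that sends $x$ to $x+e$. The algebraic closure of $\Qb(x)$ in this field is a finite extension of $\Qb(x)$ and is stable under the automorphism. Its branch points on the affine line form a finite set that is invariant under translation by $e$. So there are none, and the extension is trivial. Hence the generic fibre of $V_b$ is geometrically irreducible. The generic fibre of $V$ is geometrically reduced, since we are in characteristic zero. By \cite[Th\'eor\`eme 9.7.7]{EGA}, for all but finitely many values of $x$ the fibres of the $V_b$ are irreducible and the scheme-theoretic fibre of $V$ is reduced.

Choose $j\in e\N$ such that $\xi+j$ is one of these values. Since $A^{\pm1}$ has no pole in $\xi+\N$, the map $\Phi^j$ is an isomorphism from a neighbourhood of $\{x=\xi\}$ to a neighbourhood of $\{x=\xi+j\}$. It preserves $V$ and each $V_b$. So the fibres over $\xi$ have the same properties.
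\end{proof}

The next theorem shows that a congruence which does not come from an identity is rare. Let $K$ be a number field containing $\xi$, the values of $F$, and the coefficients of $A$ and $P$.

\begin{theorem}\label{gcd}
Suppose that $P\notin I+(x-\xi)$. Then there is $0\leq b<e$ with the following property. Let $S'(N)$ be the set of prime ideals of $K$ at which both $n-\xi$ and $P(\bx_n)$ have positive valuation for some $n=b+ek$ with $0\leq k\leq N$. Then
$$
\sum_{\p\in S'(N)}\log\Nm\p=o(N\log N).
$$
\end{theorem}

\begin{proof}
Since $I+(x-\xi)$ is radical, there is $b$ such that $P$ does not vanish identically on the fibre of $V_b$ over $\xi$. Let $g=\dim V_b-1$. This fibre is irreducible of dimension at most $g$. Hence
\begin{equation}\label{dim}
\dim\big(V_b\cap\{x=\xi,\ P=0\}\big)\leq g-1,
\end{equation}
and the intersection is empty if $g=0$. The variety $V_b$ is the closure of a set of $K$-points, so it is defined by a prime ideal $I_b\subset K[x,X]$.

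For $w\geq1$, let $\cM_w$ be the image in $K[x,X]/I_b$ of the polynomials of degree at most $w$ in $X$. It is a finitely generated torsion-free $K[x]$-module, so it is free. Its rank $m_w$ is at least $\binom{w+g}g$. Choose polynomials $g_1,\ldots,g_{m_w}$ of degree at most $w$ in $X$ that represent a basis, and put
$$
G(k)=\big(g_i(\bx_{b+ek})\big)_{1\leq i\leq m_w},\qquad\xi'=\frac{\xi-b}e.
$$
The components of $G$ are $G$-sequences and are linearly independent over $K(k)$.

Let $A_e(x)=A(x+e-1)\cdots A(x)$. The relations $F(n+e)=A_e(n)F(n)$ and $F(n)=A_e(n)^{-1}F(n+e)$ express each of $G(k+1)$ and $G(k)$ in terms of the other. The two matrices have entries in $K(k)$ without poles in $\xi'+\N$. By linear independence they are inverse to each other. Clearing denominators, we obtain a system \eqref{qB} in which $\det B$ has no zero in $\xi'+\N$.

Consider the vectors $\lambda\in K^{m_w}$ such that
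\begin{equation}\label{lambda}
\sum_i\lambda_ig_i\in I_b+(x-\xi,P).
\end{equation}
They form a subspace whose codimension $\delta_w$ is at most the value at $w$ of the Hilbert function of $K[x,X]/(I_b,x-\xi,P)$. By \eqref{dim}, $\delta_w=O(w^{g-1})$, and $\delta_w=0$ if $g=0$. Fix a basis of this subspace with integral entries.

Now let $\p\in S'(N)$, with corresponding $n=b+ek$. We discard the prime ideals that divide the common denominator of $F(0),\ldots,F(b+eN)$; they contribute $O(N)$. We also discard a finite set depending on $w$. Then $k$ is large, $G(k)$ is $\p$-integral, and $k\equiv\xi'\pmod\p$. By \eqref{lambda}, $\lambda G(k)\equiv0\pmod\p$ for each basis vector $\lambda$. Since $1\in\cM_w$ is a $K[x]$-linear combination of the $g_i$, we also have $G(k)\not\equiv0\pmod\p$. Theorem \ref{linear} gives
$$
\limsup_{N\to\infty}\frac1{N\log N}\sum_{\p\in S'(N)}\log\Nm\p\leq[K:\Q]\cdot\frac{\delta_w}{m_w}.
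$$
The right side tends to $0$ as $w\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the integrality in Lemma \ref{ack}, \eqref{ident} implies that \eqref{cong} holds at $\alpha$.

Conversely, assume that \eqref{cong} is true whenever $p>c(a+1)$, where $c\geq1$, and that $P\notin I+(x-\xi)^r$. Let $h<r$ be maximal with $P\in I+(x-\xi)^h$. Then
$$
P(\bx_n)=(n-\xi)^hR(\bx_n)
$$
for all large $n$, with $R\notin I+(x-\xi)$. Apply Theorem \ref{gcd} to $R$, and let $K$, $b$ and $S'(N)$ be the resulting data.

Apply Lemma \ref{primes} to $(\xi-b)/e$, with the constant $2ec$. Let $N$ be large. Take $p\in T(N)$ if $r=1$, and $p\in T_1(N)$ if $r\geq2$. There are an embedding with $\xi\in\Z_p$ and an integer $n=b+ek$, $1\leq k\leq N$, with $\nu_p(n-\xi)\geq1$, and equality holds if $r\geq2$. Since $p>2ecN\geq c(n+1)$, we have $n=a$, and \eqref{cong} applies. Also $n$ is large, because $p$ is. Hence
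$$
\nu_p\big(R(\bx_n)\big)\geq r-h\,\nu_p(n-\xi)\geq1,
$$
where we used that $h=0$ if $r=1$. So $p$ lies below a prime ideal in $S'(N)$. By Lemma \ref{primes},
$$
\sum_{\p\in S'(N)}\log\Nm\p\gg N\log N,
$$
which contradicts Theorem \ref{gcd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onepoint}]
If all the $f_i$ are eventually zero, take $\mathcal E=\emptyset$. Otherwise let $j$ be minimal such that $f_j$ is not eventually zero. We must show that the congruence holds at only finitely many admissible $\alpha$.

By Lemma \ref{ack}, the $f_i$ are components of one system with rational singularities. Let $X_i$ be the variable corresponding to $f_i$. Take $n=a$ and $t=a+\alpha$ in \eqref{Gexp}. If the congruence holds at $\alpha$, then Theorem \ref{main} gives
$$
\sum_{i=j}^{r-1}(n+\alpha)^if_i(n)=(n+\alpha)^rR(\bx_n)
$$
for large $n$. Dividing by $(n+\alpha)^j$, we get $X_j\in I+(x+\alpha)$. So $V$ has no point with $x=-\alpha$ and $X_j\neq0$. But the projection of $V\cap\{X_j\neq0\}$ to the $x$-line is constructible and infinite, so it omits only finitely many values.
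\end{proof}

\begin{Rem}
For quadratic $\alpha$, the congruence \eqref{cong} essentially says that $P(\bx_n)/(n+\alpha)^r$ is again a $G$-sequence. That case of Theorem \ref{main} is therefore close to the arguments of Andr\'e \cite[Part II]{An} and Beukers \cite{Be}. In higher degree, repeated prime factors of $n+\alpha$ obstruct this reformulation.
\end{Rem}

\section{The Taylor expansions of truncated series and of Gamma quotients}

By Lemma \ref{ack}, the families with a $G$-expansion of order $r$ form a ring. It contains $x$, the powers $w^{\langle-x\rangle_p}$ with $w\in\Qb^\times$, and $x+\langle-x\rangle_p$, which is written $px_p^*$ in \cite{PTW}. We now add the two main ingredients of supercongruences.

\begin{lemma}\label{series}
Let $L_1,\ldots,L_s,L_1',\ldots,L_s'\in\Q[x]$ have degree at most $1$, and suppose that none of them is a constant integer $\leq0$. Let $z\in\Qb^\times$ and $l,\mu\in\N$, and assume that $(L_i'(-n))_{\mu n}\neq0$ for all $i$ and all large $n$. Then
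$$
\Psi_p(x)=\sum_{k=0}^{\mu\langle-x\rangle_p}k^l\,\frac{(L_1(x))_k\cdots(L_s(x))_k}{(L_1'(x))_k\cdots(L_s'(x))_k}\,z^k
$$
has a $G$-expansion of every order.
\end{lemma}

\begin{proof}
For large $n$, expand the sum over $k\leq\mu n$ at $x=-n+t$ as $\sum_jf_j(n)t^j$. Let $D$ be a common denominator of the coefficients of the $L_i$ and $L_i'$.

On each residue class of $n$ modulo $D$, the summand is a proper hypergeometric term over $\Qb(t)$. By creative telescoping \cite{WZ}, whose boundary terms here are hypergeometric in $n$, the sum is annihilated by a recurrence operator $\sum_it^i\Lambda_i$. We may assume $\Lambda_0\neq0$. Then $\Lambda_0f_j=-\sum_{i\geq1}\Lambda_if_{j-i}$, so by induction each $f_j$ satisfies a recurrence with polynomial coefficients.

For the growth, let $n\leq N$ and $k\leq\mu n$. Each Pochhammer symbol has the form
$$
(y+ut)_k=k!\,\rho\,(ut)^\epsilon\prod_{\substack{0\leq i<k\\ y+i\neq0}}\Big(1+\frac{ut}{y+i}\Big),\qquad\rho=\frac1{k!}\prod_{\substack{0\leq i<k\\ y+i\neq0}}(y+i),
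$$
where $\epsilon\in\{0,1\}$, and $\epsilon=0$ in the denominator. The factorials cancel in the quotient. Choose an integer $C\geq\mu$ such that all the integers $D(y+i)$ have absolute value at most $CN$, and let $\Delta=\operatorname{lcm}(1,\ldots,CN)=e^{O(N)}$.

Let $q^v\leq CN$ be a prime power coprime to $D$. The number of nonzero $y+i$ divisible by $q^v$ differs from $\lfloor k/q^v\rfloor$ by at most $1$. Hence $|\nu_q(\rho)|\leq\nu_q(\Delta)$ for $q\nmid D$. For $q\mid D$ we have $|\nu_q(\rho)|=O(N)$. So the numerator and denominator of $\rho$ divide $\Delta D^{O(N)}$. The coefficient of $t^j$ in a product of $O(N)$ factors $(1+ut/(y+i))^{\pm1}$ is $O(N^j)$, and its denominator divides $\Delta^j$. Thus each $f_j$ is a $G$-sequence.

Taking $N=n$, we see that all these expansions have $p$-integral coefficients when $p/n$ is large. This gives \eqref{Gexp}.
\end{proof}

Suppose that all $L_i'=1$, and that $h$ of the $L_i$ lie in $\Z[x]$ and have positive slope. If $\mu$ exceeds these slopes and $n=\langle-x\rangle_p$ is large, then the terms with $\mu n<k<p$ are divisible by $p^h$. So the series truncated at $p-1$ has a $G$-expansion of order $h$.

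A {\it balanced Gamma quotient} is a product
$$
\Pi_p(x)=\prod_i\Gamma_p(u_ix+v_i)^{\ell_i},\qquad u_i,v_i,\ell_i\in\Z,\qquad\sum_i\ell_iu_i=0.
$$

\begin{lemma}\label{gamma}
If $\sum_i\ell_iu_i^j=0$ for all odd $j<r$, then the balanced quotient $\Pi$ has a $G$-expansion of order $r$. In particular it always has one of order $3$. Its first coefficient satisfies a first order recurrence with rational singularities.
\end{lemma}

\begin{proof}
For $t\in p\Z_p$ and $1\leq k<p$, the functional equation of $\Gamma_p$ gives
$$
\Gamma_p(k+t)=(-1)^k(1+t)_{k-1}\Gamma_p(t),\qquad\Gamma_p(-k+t)=\frac{\Gamma_p(t)}{(1-t)_k}.
$$
So $\Pi_p(-n+t)$ is $\prod_i\Gamma_p(u_it)^{\ell_i}$ times a hypergeometric term in $n$ over $\Q(t)$, independent of $p$. We treat this term as in Lemma \ref{series}. The factorials no longer cancel, but since $\sum_i\ell_iu_i=0$ their quotient has valuation $O(\nu_q(\Delta))$ at each prime $q$. So its Taylor coefficients are $G$-sequences, and the first has the stated recurrence.

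For $p\geq r+2$, the function $\Gamma_p$ is congruent modulo $p^r$ on $p\Z_p$ to a polynomial over $\Z_p$ \cite[Section 4]{PTW}. Since $\Gamma_p(t)\Gamma_p(-t)=1$ on $p\Z_p$, we obtain
$$
\log\Gamma_p(t)\equiv\sum_{\substack{j<r\\ j\text{ odd}}}\gamma_jt^j\pmod{p^r},\qquad\gamma_j\in\Z_p.
$$
Hence $\prod_i\Gamma_p(u_it)^{\ell_i}\equiv1\pmod{p^r}$.
\end{proof}

For example, after $x$ is replaced by $2x$, both sides of \eqref{dixon} have $G$-expansions of order $3$. After multiplication by the parameter, both sides of the Dougall type congruence modulo $p^6$ in \cite[Section 8]{PTW} have $G$-expansions of order $6$.

\section{The Legendre and Ap\'ery type congruences}

For a tuple $\bk=(k_1,\ldots,k_s)$ of positive integers, let
$$
H_n(\bk):=\sum_{0<n_1<\cdots<n_s\leq n}\frac1{n_1^{k_1}\cdots n_s^{k_s}},\qquad H_n(\emptyset):=1.
$$
These are $G$-sequences, and
\begin{equation}\label{Hrec}
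H_{n+1}(\bk,k)=H_n(\bk,k)+\frac{H_n(\bk)}{(n+1)^k}.
\end{equation}
By a {\it closed form} we mean a polynomial over $\Qb$ in balanced quotients $\Pi_p(\alpha)$, powers $w^a$ with $w\in\Qb^\times$, and sums $H_a(\bk)$. Put
$$
S_j(z):=\sum_{k=0}^{p-1}k^j\,\frac{(\alpha)_k(1-\alpha)_k}{k!^2}\,z^k.
$$

\begin{theorem}\label{legendre}
Let $\alpha$ be any irrational algebraic number. Let $z_1,\ldots,z_s\in\Qb\setminus\{0,\frac12,1\}$ satisfy $z_i\neq z_j$ and $z_i+z_j\neq1$ for $i\neq j$. Suppose that a polynomial in
$$
S_0(z_1),\ S_1(z_1),\ \ldots,\ S_0(z_s),\ S_1(z_s),
$$
whose coefficients are closed forms, vanishes modulo $p$ at $\alpha$. Then each of its coefficients vanishes modulo $p$ at $\alpha$.
\end{theorem}

None of the conditions on the $z_i$ can be dropped. Besides \eqref{sun}, we have $S_0(1-z)\equiv(-1)^aS_0(z)$ and $S_0(\frac12)S_1(\frac12)\equiv0$ modulo $p$, as \eqref{S01} below shows. For the proof we need the corresponding statement about sequences.

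\begin{lemma}\label{galois}
For $1\leq i\leq s$, let $f_i$ be a sequence in $\Qb$, not eventually zero, with
\begin{equation}\label{three}
(n+1)^{k_i}f_i(n+1)=b_i(n)f_i(n)-n^{k_i}f_i(n-1).
\end{equation}
Here $k_i$ is odd and positive, and $b_i(x)=2y_i(x+\frac12)^{k_i}+O(x^{k_i-2})$ is a polynomial over $\Qb$. Assume that the $y_i^2$ are distinct and different from $0$ and $1$. Let $Z(n)$ be a nonzero solution of an invertible triangular system over $\Qb(x)$. If a polynomial $Q(x,X,Z)$ vanishes at
$$
\big(n,\ f_1(n),f_1(n+1),\ldots,f_s(n),f_s(n+1),\ Z(n)\big)
$$
for all large $n$, then each of its coefficients with respect to $X$ vanishes at $(n,Z(n))$ for all large $n$.
\end{lemma}

\begin{proof}
We use the following facts about difference systems over $\Qb(x)$ \cite[Chapters 1 and 4]{vdPS}. The entries of a fundamental matrix of germs of sequences, with the inverse of its determinant, generate a reduced ring whose spectrum is a torsor under the Galois group. The group of components of the Galois group is cyclic. Its representations correspond to the difference modules in the tensor category generated by the system.

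Let $M_i$ be the rank two system given by \eqref{three}, with matrix $A_i$. It is regular outside $\Z$. Write $2y_i=\lambda_i+\lambda_i^{-1}$. Since $\lambda_i\neq\lambda_i^{-1}$, substitution in \eqref{three} gives two formal solutions $\lambda_i^{\pm x}x^{-k_i/2}(1+O(1/x))$. So over $\Qb((1/x))$ the system $M_i$ is the sum of two equations $y(x+1)=\varphi(x)y(x)$ with
\begin{equation}\label{formal}
\varphi=\lambda_i^{\pm1}\Big(1-\frac{k_i}{2x}+\cdots\Big).
\end{equation}
For an equation with $\varphi=\mu x^h(1+\theta/x+\cdots)$, the numbers $\mu$, $h$ and the class of $\theta$ modulo $\Z$ depend only on the isomorphism class.

If $M_i$ were reducible, there would be a row vector $E$ of coprime polynomials with $E(x+1)A_i(x)=\varphi(x)E(x)$ for some $\varphi\in\Qb(x)$. All zeros and poles of $\varphi$ would be integers, so $\theta\in\Z$. This contradicts \eqref{formal}, as $k_i$ is odd.

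An irreducible subgroup of $GL_2$ with cyclic component group either contains $SL_2$ or interchanges two lines. In the second case $M_i$ is isomorphic to its twist by the only rank one module of order two, which is $y(x+1)=-y(x)$. By \eqref{formal} this forces $\lambda_i=-\lambda_i^{-1}$, that is, $y_i=0$. So the Galois group of $M_i$ contains $SL_2$.

If $M_i$ is a twist of $M_j$ or of its dual by a rank one module, then \eqref{formal} gives $\lambda_i^2=\lambda_j^{\pm2}$. Thus $y_i^2=y_j^2$ and $i=j$. By the Goursat--Kolchin--Ribet lemma \cite[Proposition 1.8.2]{Ka}, the Galois group of $\bigoplus_iM_i$ contains $SL_2^s$.

Now add the triangular system, whose Galois group is solvable. Since $SL_2^s$ is perfect, the Galois group of the whole system contains $SL_2^s\times\{1\}$. Choose a block diagonal fundamental matrix in which the first columns of the blocks are the given solutions. Then $Q$, evaluated on these columns, vanishes at every geometric point of the torsor. The action of $SL_2^s\times\{1\}$ fixes the column $Z$ and moves the other columns over a dense subset of affine $2s$-space. So the coefficients of $Q$ with respect to $X$ vanish on the torsor. As the torsor is reduced, they are zero as germs of sequences.
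\end{proof}

\begin{proof}[Proof of Theorem \ref{legendre}]
Let $\cL_n$ be the Legendre polynomial and $y=1-2z$. Then
$$
\cL_n(y)=\sum_{k=0}^n\frac{(-n)_k(n+1)_k}{k!^2}z^k,\qquad(1-y^2)\cL_n'(y)=(n+1)\big(y\cL_n(y)-\cL_{n+1}(y)\big).
$$
Since $\alpha\equiv-a\pmod p$, for $z\neq1$ and large $p$ we get
\begin{equation}\label{S01}
S_0(z)\equiv\cL_a(y),\qquad S_1(z)\equiv\frac{1-\alpha}{2(1-z)}\big(\cL_{a+1}(y)-y\cL_a(y)\big)\pmod p.
\end{equation}
This is an invertible linear change of variables over $\Qb$. The $G$-sequences $\cL_n(1-2z_i)$ satisfy \eqref{three} with $k_i=1$ and $y_i=1-2z_i$, and our conditions on the $z_i$ are those of Lemma \ref{galois}.

By Lemma \ref{gamma} and \eqref{Hrec}, the closed forms that occur are congruent at $\alpha$ to polynomials in $Z(a)$, where $Z$ is a vector of $G$-sequences satisfying a triangular system with rational singularities. Let $P=\sum_\nu P_\nu(Z)X^\nu$ be the given relation in these variables. By Theorem \ref{main}, $P-(x+\alpha)R\in I$ for some $R=\sum_\nu R_\nu(x,Z)X^\nu$. By Lemma \ref{galois},
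$$
P_\nu(Z(n))=(n+\alpha)R_\nu(n,Z(n))
$$
for all $\nu$ and all large $n$. So each $P_\nu$ vanishes modulo $p$ at $\alpha$.
\end{proof}

The Ramanujan-type congruences of \cite{vH,Zu} have parameter $\frac12,\frac13,\frac14$ or $\frac16$. There are none with an irrational algebraic parameter and argument different from $0$ and $1$, even modulo $p$.

\begin{corollary}
Let $\alpha$ be an irrational algebraic number, and let $u,v,w\in\Qb$ with $(u,v)\neq(0,0)$ and $w\neq0,1$. Then
$$
\sum_{k=0}^{p-1}(u+vk)\frac{(\alpha)_k(1-\alpha)_k(\frac12)_k}{k!^3}\,w^k
$$
is not congruent modulo $p$ at $\alpha$ to zero or to any other closed form.
\end{corollary}

\begin{proof}
Write $w=4z(1-z)$. Clausen's formula for $\cL_a(1-2z)^2$ and its derivative in $z$ show that the sum is congruent to
$$
uS_0(z)^2+\frac{2v(1-z)}{1-2z}S_0(z)S_1(z).
$$
Now apply Theorem \ref{legendre}.
\end{proof}

Theorem \ref{gcd} also has consequences that mention only integers.

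\begin{corollary}
Let $\mathcal A(n)=\sum_k\binom nk^2\binom{n+k}k^2$ be the Ap\'ery numbers, and let $Q\in\Z[x]$ be irreducible of degree at least $2$. The primes that divide $\gcd(\mathcal A(n),Q(n))$ for some $n\leq N$ satisfy $\sum\log p=o(N\log N)$.
\end{corollary}

\begin{proof}
Ap\'ery's recurrence is \eqref{three} with $k_1=3$, $b_1(x)=34x^3+51x^2+27x+5$ and $y_1=17$. For $F(n)=(\mathcal A(n),\mathcal A(n+1))^T$, Lemma \ref{galois} gives $I=0$, so $e=1$. Apply Theorem \ref{gcd} with $P=X_1$ and with $\xi$ a root of $Q$.
\end{proof}

\section{The congruences between multiple harmonic sums}

A product of two sums $H_n(\bk)$ is an integer linear combination of such sums, by the rule for multiplying monomial quasi-symmetric functions \cite{Hof}. At $n=p-1$ there are many further relations modulo $p$, and they are the subject of the Kaneko--Zagier conjecture. At an irrational algebraic point there are none.

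\begin{theorem}\label{harmonic}
Let $\alpha$ be an irrational algebraic number, of degree $2$ or $3$ if $r\geq2$. Let $c_\bk\in\Qb[t]$ be finitely many polynomials. Then
$$
\sum_\bk c_\bk(a+\alpha)\,H_a(\bk)\equiv0\pmod{p^r}
$$
holds at $\alpha$ only if $t^r$ divides every $c_\bk(t)$.
\end{theorem}

\begin{proof}
The sequences $H_n(\bk)$ are linearly independent over $\Qb(n)$. This is known (cf.\ \cite{AS}), and we recall the argument. Take a nontrivial relation $\sum d_\bk(n)H_n(\bk)=0$, valid for large $n$, in which the largest length $s$ of an index is minimal, and the number of indices of length $s$ is then minimal. Clearly $s\geq1$. Normalize one coefficient of length $s$ to be $1$, and subtract the relation from its shift. By \eqref{Hrec} and minimality, the result is the trivial relation. So the coefficients of length $s$ are constants, and for each $\bl$ of length $s-1$,
$$
d_\bl(x+1)-d_\bl(x)=-\sum_k\frac{d_{(\bl,k)}}{(x+1)^k}.
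$$
A difference $d(x+1)-d(x)$ cannot have exactly one finite pole. Hence all $d_{(\bl,k)}$ vanish, a contradiction.

By \eqref{Hrec}, the sums in the theorem belong to a system that is singular only at $x=-1$. Theorem \ref{main} and the product rule give
$$
\sum_\bk c_\bk(n+\alpha)H_n(\bk)=(n+\alpha)^r\sum_\bk R_\bk(n)H_n(\bk)
$$
for large $n$, with polynomials $R_\bk$. Compare coefficients.
\end{proof}

\begin{corollary}\label{bernoulli}
Let $\alpha$ be an irrational algebraic number. The members of each of the following families satisfy no nonzero polynomial congruence over $\Qb$ modulo all but finitely many primes:

\smallskip\noindent
{\rm(i)} the values $B_{p-k}(\alpha)-B_{p-k}$, for $k\geq1$;

\smallskip\noindent
{\rm(ii)} the coefficients of $t^k$ in $\Gamma_p(\alpha+t)/\big(\Gamma_p(\alpha)\Gamma_p(t)\big)$, for $k\geq1$.
\end{corollary}

\begin{proof}
Put $n=\langle\alpha-1\rangle_p$ and let $p>k+1$. Then
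$$
B_{p-k}(\alpha)-B_{p-k}\equiv(p-k)\sum_{j=1}^nj^{p-1-k}\equiv-kH_n(k)\pmod p.
$$
By \cite[Section 4]{PTW}, the coefficient in (ii) is congruent to $H_n(1,\ldots,1)$, with $k$ ones. Theorem \ref{harmonic}, applied to $1-\alpha$, shows that no nonzero quasi-symmetric function of $1,\frac12,\ldots,\frac1n$ vanishes modulo almost all $p$. It remains to recall that the power sums are algebraically independent, and so are the elementary symmetric functions.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{primes}]
The first part is the argument of Chebyshev and Nagell \cite{Na}. Let $Q\in\Z[x]$ be the primitive minimal polynomial of $\xi$. Increasing $c$ only shrinks the two sets, so we may assume that $|Q(n)|<(cN)^d$ for $1\leq n\leq N$.

Let $\varrho(q)$ be the number of roots of $Q$ modulo $q$. The numbers $\varrho(p^k)$ are bounded, and $\varrho(p^k)=\varrho(p)\leq d$ for all but finitely many $p$. Moreover
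$$
\sum_{p\leq y}\frac{\varrho(p)\log p}p=\log y+O(1).
$$
Hence
\begin{align*}
\sum_{n\leq N}\sum_{p\leq cN}\nu_p(Q(n))\log p&\leq\sum_{p\leq cN}\ \sum_{\substack{k\geq1\\ p^k<(cN)^d}}\varrho(p^k)\Big(\frac N{p^k}+1\Big)\log p\\
&=N\log N+O(N).
\end{align*}
Since $\sum_{n\leq N}\log|Q(n)|=dN\log N+O(N)$, it follows that
\begin{equation}\tag{A.1}\label{large}
\sum_{n\leq N}\sum_{p>cN}\nu_p(Q(n))\log p\geq(d-1)N\log N-O(N).
\end{equation}

A prime $p>cN$ divides at most $d$ of the values $Q(1),\ldots,Q(N)$, each with exponent at most $d-1$. For large $N$ it divides neither the discriminant nor the leading coefficient of $Q$. So if $p\mid Q(n)$, Hensel's lemma gives an embedding with $\xi\in\Z_p$ and $\nu_p(n-\xi)=\nu_p(Q(n))$. By \eqref{large},
$$
\sum_{p\in T(N)}\log p\geq\frac1dN\log N-O(N).
$$

If $d=2$, all the exponents are $1$, so the same bound holds for $T_1(N)$. If $d=3$, we use a theorem of Hooley \cite[Chapter 4]{Ho} (see also \cite{He}): for an irreducible cubic $Q$, only $o(N)$ integers $n\leq N$ have $p^2\mid Q(n)$ for some prime $p>N$. Removing these $n$ changes the left side of \eqref{large} by $o(N\log N)$. All remaining exponents are $1$, and the bound for $T_1(N)$ follows.
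\end{proof}

\end{document}
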